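# Large-data global regularity for the rotating stratified Boussinesq system, with or without dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the Coriolis parameter equals the buoyancy frequency, the viscous Boussinesq system on $\mathbb R^3$ has no dispersion, and large global strong solutions were known only for well-prepared data. We remove this restriction. Every datum in the critical space $\dot H^{1/2}$ generates a global solution once either frequency is large enough. The threshold is polynomial in the data, is uniform in the ratio of the two frequencies, and allows any positive viscosity and diffusivity. In the non-dispersive case we also remove both exponential factors from Charve's existence theorem, and we find the strong global-in-time limit for ill-prepared data.

## 1. Introduction

For $U=(v,\theta):\mathbb R_+\times\mathbb R^3\to\mathbb R^4$ consider
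$$
\partial_tU+v\cdot\nabla U-LU+\tfrac1\varepsilon\mathcal AU=(-\nabla \mathsf p,0),\qquad \operatorname{div}v=0,\qquad U(0)=U_0, \tag{1.1}
$$
where
$$
LU=(\nu\Delta v,\nu'\Delta\theta),\qquad \mathcal AU=(-av_2,\,av_1,\,b\theta,\,-bv_3).
$$
Here $\nu,\nu'>0$, $a,b\ge0$ and $\max(a,b)=1$. The Coriolis parameter is $\Omega=a/\varepsilon$, the buoyancy frequency is $N=b/\varepsilon$, and $F=\Omega/N\in[0,\infty]$. Put $\nu_0=\min(\nu,\nu')$ and $\nu_1=\max(\nu,\nu')$. All data have divergence-free velocity.

We write $\|\cdot\|_s$ for the $\dot H^s$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. The space $\dot E^s_T=C([0,T];\dot H^s)\cap L^2(0,T;\dot H^{s+1})$ has the norm
$$
\|U\|_{\dot E_T^s}^2=\sup_{t\le T}\|U(t)\|_s^2+\nu_0\int_0^T\|U\|_{s+1}^2\,dt .
$$
We omit $T$ when it is infinite.

Let $\mathbb P$ be the Leray projector acting on the velocity, $A=\mathbb P\mathcal A$, and $B(U,U')=\mathbb P(v\cdot\nabla U')$. On divergence-free fields, let $\mathcal Q$ be the orthogonal projector onto $\ker A$ and let $\mathcal P=I-\mathcal Q$. Then $\mathcal QU$ and $\mathcal PU$ are the *quasi-geostrophic* and *oscillating* parts of $U$.

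### Previous results

**The case $F=1$.** All waves have frequency $\pm1/\varepsilon$, so there is no dispersion. Chemin [6] proved global existence for well-prepared data when $\nu$ and $\nu'$ are close. Charve [3] removed the restriction on the viscosities. For $U_0\in H^1$ he obtained a global solution with $\|U\|_{\dot E^1}\le2\|U_0\|_1$, provided that
$$
\|\mathcal PU_0\|_{-1}\le \frac{c\,\nu_0^4}{\|U_0\|_1^3}\,e^{-C\|U_0\|_0\|U_0\|_1/\nu_0^2},\qquad
\varepsilon\le\frac{c\,\nu_0^4\;e^{-C\|U_0\|_0\|U_0\|_1/\nu_0^2}}{\|U_0\|_1^4\,(\|U_0\|_{1/2}+\nu_1)} . \tag{1.2}
$$
He also proved convergence to the quasi-geostrophic equation when the initial oscillating parts tend to zero in $\dot H^{-1}$ and are bounded in $\dot H^{1+\delta}$.

To my knowledge these remain the best results for $F=1$ on $\mathbb R^3$. The 2024 paper [5] still describes well-prepared data as unavoidable in this case. For the inviscid system, Jo, Kim and Lee [13] showed that ill-prepared solutions do not converge to the quasi-geostrophic flow when $F=1$. They also showed that the constants in the dispersive convergence estimates blow up as $F\to1$.

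**Fixed $F\ne1$.** Here Strichartz estimates allow ill-prepared data. Iwabuchi, Mahalov and Takada [12] treat $\dot H^{1/2}$ data with small quasi-geostrophic part, for $\nu=\nu'$. Charve [4] allows a large quasi-geostrophic part in $H^{1/2+\delta}$ and an oscillating part growing like a negative power of $\varepsilon$. These thresholds depend on $F$. For pure rotation see [7], and for pure stratification see [5, 14].

**Periodic domains.** Large-data results follow from averaging and an analysis of resonances. See Babin, Mahalov and Nicolaenko [1] and Gallagher [10], and also [8, 15].

### New results

The constants $\eta,c,C$ in the theorems are absolute.

**Theorem 1 (all data, all $F$).** Let $U_0=V_0+Z_0$ with $V_0\in H^1$ and $\|Z_0\|_{1/2}\le\eta\nu_0$. Set
$$
R=1+\frac{\|V_0\|_0\|V_0\|_1}{\nu_0^2},\qquad
p=\begin{cases}8,&2/3\le F\le3/2,\\ 12,&0\le F<2/3,\\ 28,&3/2<F\le\infty.\end{cases}
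$$
If
$$
\varepsilon\,\nu_1\|V_0\|_1^4\,R^{p}\le c\,\nu_0^4, \tag{1.3}
$$
then (1.1) has a unique global solution $U\in\dot E^{1/2}$, and $\|U\|_{\dot E^{1/2}}\le C\nu_0R^4$.

Every $U_0\in\dot H^{1/2}$ has such a decomposition. Hence the solution is global whenever $\max(\Omega,N)$ exceeds a number depending only on $U_0,\nu,\nu'$.

For $F=1$, only the energy of the waves is needed in the factor $R$.

**Theorem 2.** Let $F=1$, $U_0\in H^1$ and $\varrho=\nu_0^{-2}\|\mathcal PU_0\|_0\|U_0\|_1$. If
$$
\varepsilon\,\nu_1\|U_0\|_1^4\,(1+\varrho)^8\le c\,\nu_0^4, \tag{1.4}
$$
then the solution is global and $\|U\|_{\dot E^1}\le(\sqrt3+C\varrho)\|U_0\|_1$.

Since $\varrho^2\le\nu_0^{-4}\|\mathcal PU_0\|_{-1}\|U_0\|_1^3$, the case of small $\varrho$ already gives Charve's theorem with both exponentials and the term $\|U_0\|_{1/2}$ deleted from (1.2).

For $F=1$ the waves survive in the limit. The limit system consists of the quasi-geostrophic equation
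$$
\partial_t\bar q+\bar v\cdot\nabla\bar q=(\nu\partial_1^2+\nu\partial_2^2+\nu'\partial_3^2)\bar q,\qquad
\bar Q=(\bar v,\bar\theta)=(-\partial_2,\partial_1,0,-\partial_3)\Delta^{-1}\bar q, \tag{1.5}
$$
and a linear equation for $\bar W=\mathcal P\bar W$:
$$
\partial_t\bar W=\tfrac12(\mathcal P\mathcal M-A\mathcal MA)\bar W,\qquad \mathcal MX=LX-B(\bar Q,X)-B(X,\bar Q). \tag{1.6}
$$

**Theorem 3.** Let $F=1$, fix $\nu,\nu'$, and let $U_{0,\varepsilon}\to U_0$ in $\dot H^{1/2}$. Then (1.5)–(1.6) has a unique global solution $\bar Q,\bar W\in\dot E^{1/2}$ with data $\mathcal QU_0,\mathcal PU_0$. For small $\varepsilon$, the solution $U_\varepsilon$ of (1.1) with datum $U_{0,\varepsilon}$ is global, and
$$
U_\varepsilon-\bar Q-e^{-tA/\varepsilon}\bar W\longrightarrow0\quad\text{in }\dot E^{1/2}.
$$
If the data also converge in $\dot H^s$ for some $s\in[0,1]$, the convergence also holds in $\dot E^s$.

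In particular, $\mathcal QU_\varepsilon\to\bar Q$ strongly, however large the waves are. For well-prepared data the whole solution converges, including at the endpoint $s=1$, without the $\dot H^{-1}$ and $\dot H^{1+\delta}$ hypotheses of [3].

The exponents $p$ are not claimed to be optimal. For fixed $F\neq1$, the results of [4] allow larger oscillating parts and give convergence rates. In that range, the new features of Theorem 1 are the uniformity in $F$, the polynomial threshold, and the critical regularity of a large quasi-geostrophic part.

### Method

We estimate the $\dot H^1$ norm of $U$ directly. Non-resonant interactions are removed by a normal form, in the spirit of [15, 16]. Near $F=1$ there are no three-wave resonances, as is well known [17], so each remaining interaction contains the potential vorticity.

The key step is Lemma 4, which bounds a corrected potential vorticity uniformly in $F$. It combines the quadratic part of Ertel's invariant [9] with an exact slow eigenvector of the *viscous* linear operator. The eigenvector eliminates the linear coupling caused by $\nu\ne\nu'$ at all frequencies. The energy inequality then closes the estimate with no exponential loss.

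## 2. Preliminaries

The substitution $U(t,x)=\nu_0U'(\nu_0t,x)$ replaces $(\nu,\nu',\varepsilon)$ by $(\nu/\nu_0,\nu'/\nu_0,\varepsilon\nu_0)$. We therefore assume
$$
\nu_0=1,\qquad\text{and set}\qquad \kappa=\nu_1\ge1,\qquad \mu=(\varepsilon\kappa)^{1/4}.
$$
Implicit constants never depend on $a,b,\varepsilon,\kappa$, the time interval or the solution. With $\mathcal L=-L+\varepsilon^{-1}A$, equation (1.1) takes either of the forms
$$
\partial_tU+\mathcal LU=-B(U,U),\qquad\quad \partial_tU+\varepsilon^{-1}AU=g:=LU-B(U,U). \tag{2.1}
$$

### 2.1 Standard facts

We use freely the product law [2]
$$
\|\phi\psi\|_{s_1+s_2-3/2}\lesssim\|\phi\|_{s_1}\|\psi\|_{s_2}\qquad(s_1,s_2<\tfrac32,\ \ s_1+s_2>0).
$$
It gives
$$
\|B(X,X')\|_{s_1+s_2-5/2}\lesssim\|X\|_{s_1}\|X'\|_{s_2}\qquad(s_1<\tfrac32,\ \ s_2<\tfrac52,\ \ s_1+s_2>1). \tag{2.2}
$$
For $f_j\ge0$, the Hölder and Sobolev inequalities give
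$$
I(f_1,f_2,f_3):=\int_{k_1+k_2+k_3=0}\prod_jf_j(k_j)\lesssim\prod_j\big\||\xi|^{s_j}f_j\big\|_{L^2}
\qquad\Big(0\le s_j<\tfrac32,\ \ \sum s_j=\tfrac32\Big). \tag{2.3}
$$

The Fujita–Kato theory uses only (2.2) and the coercivity of the Fourier multiplier $\mathcal L$; see [2, Ch. 5] and [3]. It gives the following.

**(FK)** Each $U_0\in\dot H^{1/2}$ has a unique maximal solution, which lies in $\dot E_T^{1/2}$ for all $T<T^*$. It satisfies
$$\|U\|_{\dot E^{1/2}_T}\lesssim\|U_0\|_{1/2}+\|U\|^2_{L^4_T\dot H^1}.$$
If $T^*<\infty$, then $\int_0^{T^*}\|U\|_1^4\,dt=\infty$. There is an absolute $\eta_0>0$ such that $\|U_0\|_{1/2}\le\eta_0$ implies $T^*=\infty$ and $\|U\|_{\dot E^{1/2}}\le2\|U_0\|_{1/2}$.

We also need a linear estimate. Let $X,X'\in\dot E_T^{1/2}$ and $s\in[0,1]$. By (2.2),
$$
\|B(X,d)+B(d,X')\|_{s-1}\lesssim\|X\|_1\|d\|_s^{1/2}\|d\|_{s+1}^{1/2}+\|X'\|_{3/2}\|d\|_s .
$$
Fourier truncation and Gronwall's lemma then show that the equation $\partial_td+\mathcal Ld+B(X,d)+B(d,X')=h$ is well posed in $\dot E^s_T$, and in intersections of these spaces, with
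$$
\|d\|_{\dot E_T^s}\lesssim\big(\|d(0)\|_s+\|h\|_{L^2_T\dot H^{s-1}}\big)\exp\Big(C\int_0^T\big(\|X\|_1^4+\|X'\|_{3/2}^2\big)dt\Big). \tag{2.4}
$$
Note that $\|X\|_{L^4_T\dot H^1}\le\|X\|_{\dot E_T^{1/2}}$. In particular, (1.1) propagates $\dot H^s$ regularity for $s\in[0,1]$.

### 2.2 Eigenvectors

Write $\xi_h=(\xi_1,\xi_2)$ and discard the null set $\xi_1\xi_2\xi_3=0$. The real space $\mathcal V_\xi=\{(v,\theta)\in\mathbb R^4:\xi\cdot v=0\}$ has the orthonormal basis
$$
\frac{(-\xi_2,\xi_1,0,0)}{|\xi_h|},\qquad \frac{(\xi_1\xi_3,\xi_2\xi_3,-|\xi_h|^2,0)}{|\xi||\xi_h|},\qquad(0,0,0,1).
$$
In this basis the symbol $A(\xi)$ is skew-symmetric, with $A_{21}=-a\xi_3/|\xi|$, $A_{23}=-b|\xi_h|/|\xi|$ and $A_{13}=0$. The complexified space therefore has an orthonormal basis $e_0,e_{1},e_{-1}$ with $Ae_\alpha=i\alpha\omega e_\alpha$, where
$$
\omega(\xi)=\frac{\sqrt{b^2|\xi_h|^2+a^2\xi_3^2}}{|\xi|}\in[\min(a,b),1],\qquad
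e_0=\frac{(-b\xi_2,\,b\xi_1,\,0,\,-a\xi_3)}{|\xi|\,\omega}.
$$
The linear potential vorticity is
$$
q(U)=b(\partial_1v_2-\partial_2v_1)-a\partial_3\theta,\qquad \widehat{q(U)}=i|\xi|\,\omega\;e_0\cdot\hat U .
$$

Let $D=\operatorname{diag}(\nu,\nu,\nu,\nu')$. Then $\mathcal L(\xi)=|\xi|^2D+\varepsilon^{-1}A(\xi)$ is a real operator on the three-dimensional space $\mathcal V_\xi$. So it has a real unit eigenvector $r$, and its transpose has a real unit eigenvector $\ell$, with the same real eigenvalue $\gamma(\xi)|\xi|^2$. Taking the scalar product with $r$ shows that $1\le\gamma\le\kappa$.

Choose the signs so that $r\cdot e_0\ge0$ and $\ell\cdot e_0\ge0$. All choices can be made semialgebraically, hence measurably. Since $\mathcal L(\xi)$ is even and $e_0$ is odd, we may take $\gamma$ even and $r,\ell$ odd. The multipliers defined below then preserve real functions.

The eigenvalue equations give $|Ar|,|A\ell|\le\varepsilon\kappa|\xi|^2$. A unit vector $x\in\mathcal V_\xi$ with $x\cdot e_0\ge0$ satisfies
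$$|Ax|=\omega\,|x-(x\cdot e_0)e_0|\ge\omega|x-e_0|/\sqrt2 .$$
Therefore
$$
\omega\,\big(|r-e_0|+|\ell-e_0|\big)\lesssim\min(1,\mu^4|\xi|^2). \tag{2.5}
$$
Define $\tilde q$ by $\widehat{\tilde q(X)}=i|\xi|\,\omega\;\ell\cdot\hat X$. Put $\mathcal R=\tilde q-q$, and let $\Gamma$ be the multiplier with symbol $\gamma|\xi|^2$. For divergence-free $X$,
$$
\tilde q(\mathcal LX)=\Gamma\tilde q(X),\qquad\|\tilde q(X)\|_0\le\|X\|_1,\qquad\|\mathcal RX\|_s\lesssim\mu\|X\|_{s+3/2}. \tag{2.6}
$$

### 2.3 Ertel's identity

For $U=(v,\theta)$ and $U'=(v',\theta')$, set
$$
J(U,U')=\operatorname{curl}v\cdot\nabla\theta',\qquad\mathcal N(U)=J(AU,U)+J(U,AU).
$$
The curl of the velocity part of $AU$ is $-a\partial_3v+b(\partial_2\theta,-\partial_1\theta,0)$. Hence
$$\mathcal N(U)=-a\,\partial_3v\cdot\nabla\theta-b\operatorname{curl}v\cdot\nabla v_3 .$$
Since $\operatorname{curl}(v\cdot\nabla v)=v\cdot\nabla\operatorname{curl}v-\operatorname{curl}v\cdot\nabla v$, we obtain
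$$
q(B(U,U))=v\cdot\nabla q(U)+\mathcal N(U). \tag{2.7}
$$

## 3. The corrected potential vorticity

In Sections 3 and 4, $U\in\dot E_T^{1/2}\cap\dot E_T^1$ solves (1.1), $T<\infty$, and
$$M=\|U\|_{\dot E^1_T}.$$
We write $X_K$ for the sharp Fourier truncation of $X$ to $\{|\xi|\le K\}$. By (2.2), $\|B(U,U)\|_{1/2}\lesssim M\|U\|_2$. Consequently
$$
\|g_K\|_{1/2}\lesssim\kappa K^{1/2}\|U\|_2,\qquad \|g_K\|_{3/2}\lesssim\kappa K^{3/2}\|U\|_2\qquad\text{if }K\ge M^2. \tag{3.1}
$$

**Lemma 4.** If $\mu M\le1$, then $\sup_{t\le T}\|\tilde q(U(t))\|_0\lesssim\|U(0)\|_1+\mu M^2$.

*Proof.* Set $K=\mu^{-2}$, $\mathcal J=\varepsilon J(U_K,U_K)$ and $\Pi=\tilde q(U)-\mathcal J$. By (2.1), (2.6) and (2.7),
$$
(\partial_t+\Gamma)\tilde q(U)=-v\cdot\nabla q(U)-\mathcal N(U)-\mathcal RB(U,U),
$$
$$
\partial_t\mathcal J=-\mathcal N(U_K)+\varepsilon J(g_K,U_K)+\varepsilon J(U_K,g_K).
$$
Therefore
$$
\begin{aligned}
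(\partial_t+v\cdot\nabla+\Gamma)\Pi={}&v\cdot\nabla\mathcal RU-\mathcal RB(U,U)-\big(\mathcal N(U)-\mathcal N(U_K)\big)\\
&-\varepsilon J(g_K,U_K)-\varepsilon J(U_K,g_K)-v\cdot\nabla\mathcal J-\Gamma\mathcal J .
\end{aligned}\tag{3.2}
$$
We claim that each term on the right has $\dot H^{-1}$ norm $\lesssim\mu M\|U\|_2$.

Since $\operatorname{div}v=0$, we have $\|v\cdot\nabla\phi\|_{-1}\le\|v\phi\|_0\lesssim M\|\phi\|_{1/2}$. Together with (2.6), this handles the first two terms.

The product law gives $\|J(X,X')\|_{-1}+\|J(X',X)\|_{-1}\lesssim\|X\|_{3/2}\|X'\|_1$. This handles the next three terms, because $\|U-U_K\|_{3/2}\le\mu\|U\|_2$ and, by (3.1), $\varepsilon\|g_K\|_{3/2}\lesssim\mu\|U\|_2$.

For the last two terms, note that
$$
\|\mathcal J\|_{1/2}\lesssim\varepsilon\|U_K\|_2^2\le\kappa^{-1}\mu^2M\|U\|_2 .
$$
Thus $\|v\cdot\nabla\mathcal J\|_{-1}\lesssim\mu^2M^2\|U\|_2$ and $\|\Gamma\mathcal J\|_{-1}\le\kappa(2K)^{1/2}\|\mathcal J\|_{1/2}\lesssim\mu M\|U\|_2$. The claim follows.

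We may pair (3.2) with $\Pi$, since $\Pi\in\dot E^0_T$ and $v\in L^\infty_TL^3$. The transport term vanishes and $\langle\Gamma\Pi,\Pi\rangle\ge\|\Pi\|_1^2$. Hence $\sup_t\|\Pi\|_0\lesssim\|\Pi(0)\|_0+\mu M^2$. Finally, $\|\mathcal J\|_0\lesssim\varepsilon\|U_K\|_{7/4}^2\le\mu M^2$. ∎

Write $f_X=|\xi||\hat X|$.

**Corollary 5.** Suppose $\|U(0)\|_1\le m\le M$ and $\mu M^2\le m$. For $X=U$ or $X=\mathcal PU$,
$$
\int_0^TI\big(|\widehat{q(U)}|,f_X,f_X\big)\,dt\lesssim m\,\|X\|_{L^2_T\dot H^1}^{1/2}\,M^{3/2}+\mu M^3 .
$$

*Proof.* Write $q=\tilde q-\mathcal R$. Apply (2.3) with exponents $(0,\frac34,\frac34)$ to the first part and $(\frac12,0,1)$ to the second. By Lemma 4 and (2.6), the integrand is
$$\lesssim m\|X\|_1^{1/2}\|X\|_2^{3/2}+\mu M\|U\|_2^2 .$$
Now use Hölder's inequality in time. ∎

## 4. The $\dot H^1$ estimate

The $\dot H^1$ energy inequality is
$$
\tfrac12\tfrac d{dt}\|U\|_1^2+\|U\|_2^2\le-\sum_j\int(\partial_jv\cdot\nabla U)\cdot\partial_jU\,dx .
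$$
Expand $\hat U=\sum_\alpha u_\alpha e_\alpha$ and $\hat g=\sum_\alpha g_\alpha e_\alpha$, so that $\partial_tu_\alpha=-i\varepsilon^{-1}\alpha\omega u_\alpha+g_\alpha$. The right side above equals
$$
\sum_{\sigma\in\{0,\pm1\}^3}\int_{k_1+k_2+k_3=0}\mathfrak m_\sigma(k)\,u_{\sigma_1}(k_1)u_{\sigma_2}(k_2)u_{\sigma_3}(k_3). \tag{4.1}
$$
Up to a fixed constant,
$$
\mathfrak m_\sigma=(k_1\cdot k_3)\,\big(e^v_{\sigma_1}(k_1)\cdot k_2\big)\,\big(e_{\sigma_2}(k_2)\cdot e_{\sigma_3}(k_3)\big),
$$
where $e^v$ is the velocity part of $e$ and the products are bilinear. In particular $|\mathfrak m_\sigma|\lesssim|k_1||k_2||k_3|$. The phase of an interaction is
$$\Phi_\sigma(k)=\sum_j\sigma_j\omega(k_j).$$

Given a measurable set $\mathcal S$ of pairs $(\sigma,k)$, let $\mathcal T_{\mathcal S}(t)$ be (4.1) restricted to $\mathcal S$. Define its *contribution* by
$$[\mathcal S]=\sup_{t\le T}\Big|\int_0^t\mathcal T_{\mathcal S}(t')\,dt'\Big| .$$
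For every finite partition $(\mathcal S_i)$ of the set of all pairs, the energy inequality gives
$$
M^2\le\tfrac32\|U(0)\|_1^2+3\sum_i[\mathcal S_i]. \tag{4.2}
$$

Let $E$ be any number with $E\ge\|U\|_{L^2_T\dot H^1}$. By Hölder's inequality,
$$
\int_0^T\|U\|_1^{3/2}\|U\|_2^{3/2}\,dt\le(ME)^{1/2}M^2. \tag{4.3}
$$

### 4.1 Non-resonant interactions

**Lemma 6.** Let $0<\delta\le1$ and $\mu_\delta=\mu\delta^{-1/4}$. If $\mu_\delta M\le1$ and $|\Phi_\sigma|\ge\delta$ on $\mathcal S$, then $[\mathcal S]\lesssim\mu_\delta M^3$.

*Proof.* Put $K=\mu_\delta^{-2}$. By (2.3), the part of $\mathcal T_{\mathcal S}$ where some $|k_j|>K$ is
$$\lesssim\|U-U_K\|_{3/2}\|U\|_1\|U\|_2\le\mu_\delta M\|U\|_2^2 .$$
On the remaining part, substitute
$$
u_{\sigma_1}u_{\sigma_2}u_{\sigma_3}=\frac{i\varepsilon}{\Phi_\sigma}\Big(\partial_t(u_{\sigma_1}u_{\sigma_2}u_{\sigma_3})-g_{\sigma_1}u_{\sigma_2}u_{\sigma_3}-u_{\sigma_1}g_{\sigma_2}u_{\sigma_3}-u_{\sigma_1}u_{\sigma_2}g_{\sigma_3}\Big).
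$$
The time derivative produces boundary terms $\lesssim\varepsilon\delta^{-1}\sup_t\|U_K\|_{3/2}^3\le\mu_\delta M^3$. By (2.3) and (3.1), at each time the other terms are
$$\lesssim\varepsilon\delta^{-1}\|g_K\|_{3/2}\|U\|_1\|U\|_2\lesssim\mu_\delta M\|U\|_2^2 .$$
Integrating in time finishes the proof. ∎

The next two lemmas are needed only when $F\notin[2/3,3/2]$.

### 4.2 Near-resonant interactions away from $F=1$

**Lemma 7.** If $|a^2-b^2|\ge5/9$ and $0<\delta\le1$, then
$$[\{\sigma\ne0,\ |\Phi_\sigma|<\delta\}]\lesssim\delta^{1/8}(ME)^{1/2}M^2 .$$

*Proof.* We first prove, by a non-stationary phase argument as in [7], the uniform bound
$$
\Big|\int_{|\xi|\le\lambda}e^{ix\cdot\xi+i\tau\omega(\xi)}\,d\xi\Big|\lesssim\lambda^3|\tau|^{-3/8}. \tag{4.4}
$$
By scaling and horizontal rotation, assume $\lambda=1$ and $x_2=0$. On the unit ball,
$$
\partial_{\xi_2}\omega=\frac{(b^2-a^2)\,\xi_2\xi_3^2}{\omega|\xi|^4},\qquad\text{so}\qquad|\partial_{\xi_2}\omega|\ge\tfrac59|\xi_2|\xi_3^2 .
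$$
The square of $\partial_{\xi_2}\omega$ is a rational function of $\xi_2$ of degree at most $8$. So $\partial_{\xi_2}\omega$ has a bounded number of intervals of monotonicity in $\xi_2$.

Remove the interval $|\xi_2|\le(|\tau|\xi_3^2)^{-1/2}$ and apply van der Corput's first-derivative test to the rest. The $\xi_2$-integral is
$$\lesssim\min\big(1,(|\tau|\xi_3^2)^{-1/2}\big)\le|\tau|^{-3/8}|\xi_3|^{-3/4}.$$
Integrating in $\xi_1$ and $\xi_3$ gives (4.4).

Next let $\rho(\tau)=\delta e^{-\delta|\tau|}$. For $f_1\in L^2$ supported in $\{|\xi|\le\lambda\}$, put $\Psi(\tau,x)=\int e^{ix\cdot\xi\pm i\tau\omega}f_1\,d\xi$. Pair $\Psi$ with any $\varphi(\tau,x)$ satisfying $\|\varphi(\tau)\|_{L^1}\le\rho(\tau)$. Apply Cauchy–Schwarz in $\xi$, expand the square and use (4.4). By duality,
$$
\int\rho(\tau)\|\Psi(\tau)\|_{L^\infty}\,d\tau\lesssim\|f_1\|_{L^2}\Big(\lambda^3\iint\frac{\rho(\tau)\rho(\tau')}{|\tau-\tau'|^{3/8}}\,d\tau\,d\tau'\Big)^{1/2}\lesssim\delta^{3/16}\lambda^{3/2}\|f_1\|_{L^2}.
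$$

It suffices to estimate $\int\mathbf 1_{|\Phi_\sigma|<\delta}\prod_jf_U(k_j)$, and by symmetry we may assume $\sigma_1\ne0$. We have
$$
\mathbf 1_{|\Phi|<\delta}\le\frac{2\delta^2}{\delta^2+\Phi^2}=\int\rho(\tau)e^{i\tau\Phi}\,d\tau .
$$
For $f_j\ge0$, with $f_1$ supported as above, the $L^\infty\times L^2\times L^2$ estimate in physical space therefore gives
$$
\int\mathbf 1_{|\Phi_\sigma|<\delta}\prod_jf_j(k_j)\lesssim\delta^{3/16}\lambda^{3/2}\prod_j\|f_j\|_{L^2}.
$$
Sum this over the dyadic shells of $\{|k_1|\le\Lambda\}$. On $\{|k_1|>\Lambda\}$, use (2.3) with exponents $(0,\frac34,\frac34)$. We obtain
$$
\int\mathbf 1_{|\Phi_\sigma|<\delta}\prod_jf_U(k_j)\lesssim\delta^{3/16}\Lambda^{1/2}\|U\|_2\|U\|_1^2+\Lambda^{-1}\|U\|_1^{1/2}\|U\|_2^{5/2}.
$$
At each time choose $\Lambda=\delta^{-1/8}\|U\|_2/\|U\|_1$. Both terms then equal $\delta^{1/8}\|U\|_1^{3/2}\|U\|_2^{3/2}$, and (4.3) concludes the proof. ∎

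### 4.3 Three quasi-geostrophic modes

**Lemma 8.** Under the hypotheses of Corollary 5, if $b>0$,
$$
[\{\sigma=0\}]\lesssim b^{-1}\big(mE^{1/2}M^{3/2}+\mu M^3\big). \tag{4.5}
$$
If $a=1$, then without these hypotheses,
$$
[\{\sigma=0\}]\lesssim(bME)^{1/2}M^2. \tag{4.6}
$$

*Proof.* The vector $e_0^v$ is horizontal, of length $\chi=b|\xi_h|/(|\xi|\omega)\le1$. Hence
$$|\mathfrak m_0|\lesssim\chi(k_1)\,|k_1|\,|k_{2,h}|\,|k_3| .$$
Since $b|\xi_h||u_0|\le|\widehat{q(U)}|$, Corollary 5 gives (4.5).

If $a=1$, then $\int\chi^2\,d\xi_3=\pi b|\xi_h|$. Let $\phi(\xi_h)=\|f_U(\xi_h,\cdot)\|_{L^2(\mathbb R)}$. Use the Young and Cauchy–Schwarz inequalities in the vertical frequencies, and then the embedding $\dot H^{1/2}(\mathbb R^2)\subset L^4(\mathbb R^2)$:
$$
I(\chi f_U,f_U,f_U)\lesssim b^{1/2}\int_{\sum k_{j,h}=0}|k_{1,h}|^{1/2}\prod_j\phi(k_{j,h})\lesssim b^{1/2}\big\||\xi_h|^{1/2}\phi\big\|_{L^2}^3\le b^{1/2}\|U\|_{3/2}^3 .
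$$
Interpolation and (4.3) give (4.6). ∎

### 4.4 Closing the estimate

**Proposition 9.** There is an absolute $c_0>0$ with the following property. Suppose $\|U(0)\|_1\le m$, $\|U\|_{L^2_T\dot H^1}\le E$ and $R:=mE\ge1$. If $\mu mR^{p/4}\le c_0$, with $p$ as in Theorem 1, then $M\lesssim mR^3$.

*Proof.* In each case below we choose $M_*$ with $m<M_*\lesssim mR^3$. The function $t\mapsto\|U\|_{\dot E^1_t}$ is continuous and is at most $m$ at $t=0$. After decreasing $T$, it therefore suffices to derive a contradiction from $M=M_*$. The constant $c_0$ is chosen last.

*Case 1: $\min(a,b)\ge2/3$, so $p=8$.* Take $M_*=C_*mR$. Then
$$\mu M\le\mu M^2/m\le C_*^2c_0 .$$
Here $2/3\le\omega\le1$. If no $\sigma_j$ vanishes, then $|\Phi_\sigma|\ge1/3$ and Lemma 6 applies. If some $\sigma_j$ vanishes, we use $|\xi||u_0|\le\frac32|\widehat{q(U)}|$ and Corollary 5. Since $m(E/M)^{1/2}=C_*^{-1/2}$, dividing (4.2) by $M^2$ gives
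$$
1\le\tfrac32C_*^{-2}+CC_*^{-1/2}+CC_*^2c_0 .
$$
This is false if $C_*$ is large and $c_0$ is then small.

In the remaining cases $|a^2-b^2|\ge5/9$. Put
$$\zeta=\mu M^2E,\qquad\delta=\delta_0(ME)^{-4},$$
where $\delta_0\le1$ is a small absolute constant. Then $\mu_\delta M=\delta_0^{-1/4}\zeta$ and $\mu M^2/m\le\zeta$. So Lemmas 6–8 apply when $\zeta$ is small. Fixing $\delta_0$, we get from (4.2) and Lemmas 6 and 7
$$
1\le\frac{3m^2}{2M^2}+C\zeta+\frac18+\frac{3\,[\{\sigma=0\}]}{M^2}. \tag{4.7}
$$

*Case 2: $b\le\beta/R$, where $\beta<2/3$ is a small absolute constant.* Then $a=1$. Take $M_*=2m$, so that $\zeta=4\mu mR\le4c_0$. By (4.6), the last term of (4.7) is at most $C\beta^{1/2}$. Fix $\beta$ so that this is at most $1/8$. Then (4.7) fails for small $c_0$.

*Case 3: $\min(a,b)<2/3$ and $b>\beta/R$.* Take $M_*=C_*mR\,b^{-2}$, so that $\zeta=C_*^2\mu mR^3b^{-4}$.

- If $F<2/3$, then $b=1$ and $p=12$, so $\zeta\le C_*^2c_0$.
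- If $F>3/2$, then $p=28$, so $\zeta\le C_*^2\beta^{-4}\mu mR^7\le C_*^2\beta^{-4}c_0$.

By (4.5) and $b^{-1}\le ME$, the last term of (4.7) is at most $C(C_*^{-1/2}+\zeta)$. Again (4.7) fails if $C_*$ is large and $c_0$ is then small. ∎

## 5. Proof of Theorem 1

We use Calderón's splitting, as in Gallagher, Iftimie and Planchon [11]. Take $\eta\le\min(1,\eta_0/3)$. By (FK) we may assume $m:=\|V_0\|_1>0$. Put $E=R/m\ge\|V_0\|_0$.

Let $Z$ be the global solution with datum $Z_0$, so that $\|Z\|_{\dot E^{1/2}}\le2\eta$. Let $U$ be the maximal solution with datum $U_0$. Then $V=U-Z$ solves
$$
\partial_tV+\mathcal LV+B(U,V)+B(V,Z)=0,\qquad V(0)=V_0 .
$$
By (2.4), $V\in\dot E^0_T\cap\dot E^1_T$ for $T<T^*$. We have $\langle B(U,V),V\rangle=0$ and $|\langle B(V,Z),V\rangle|\lesssim\eta\|V\|_1^2$. Fixing $\eta$ small, we obtain
$$
\|V(t)\|_0^2+\int_0^t\|V\|_1^2\,dt'\le E^2\qquad(t<T^*). \tag{5.1}
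$$

*Short times.* By (2.4) with $s=1$,
$$\|V\|_{\dot E^1_t}\le Cm\exp\big(Ct\|V\|^4_{\dot E_t^1}\big).$$
By continuity, there is an absolute $c_1\in(0,1)$ such that $\|V(t)\|_1\lesssim m$ for $t\le t_*:=c_1m^{-4}$, $t<T^*$. Hence $T^*>t_*$ and $\int_0^{t_*}\|U\|_1^4\,dt\lesssim1$. In particular, $\|U(t_0)\|_1\lesssim m$ for some $t_0\le t_*$.

*Intermediate times.* Let $T_1=\eta^{-4}E^4>t_*$. For $T\le T_1$ with $T<T^*$, (5.1) gives
$$
\int_0^T\|U\|_1^2\,dt\le2E^2+2T_1^{1/2}\|Z\|^2_{L^4\dot H^1}\le10E^2 .
$$
Apply Proposition 9 on $[t_0,T]$, with $m$ and $E$ multiplied by absolute constants. Its smallness hypothesis follows from (1.3). We get $\|U(t)\|_1\lesssim mR^3$ on $[t_0,T]$, and so
$$\int_{t_0}^T\|U\|_1^4\,dt\lesssim m^2R^6E^2=R^8 .$$
By (FK), $T^*>T_1$.

*Large times.* By (5.1) and interpolation, $\int_0^{T_1}\|V\|_{1/2}^4\,dt\le E^4$. So $\|V(t_1)\|_{1/2}\le\eta$ for some $t_1\le T_1$. Then $\|U(t_1)\|_{1/2}\le3\eta\le\eta_0$, and the small-data theory gives $T^*=\infty$.

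Adding the three ranges, $\int_0^\infty\|U\|_1^4\,dt\lesssim R^8$. By (FK), $\|U\|_{\dot E^{1/2}}\lesssim R^4$. ∎

## 6. Proof of Theorem 2

From now on $a=b=1$, so $\omega=1$ and $A^2=-\mathcal P$. Write $Q=\mathcal QU$ and $W=\mathcal PU$. We first show that the waves receive little energy from the quasi-geostrophic part.

**Lemma 10.** Let $U\in\dot E_T^0\cap\dot E_T^1$ solve (1.1), and let $M=\|U\|_{\dot E^1_T}$. If $\mu M$ is smaller than an absolute constant, then
$$\|W\|_{L^2_T\dot H^1}\lesssim\|W(0)\|_0+\mu^2M .$$

*Proof.* **Step 1: a corrected wave field.** Let $\tilde{\mathcal P}$ be the orthogonal projector with symbol $I-r\otimes r$ on $\mathcal V_\xi$. Since $r$ is an eigenvector of $\mathcal L(\xi)$, we have $\tilde{\mathcal P}\mathcal L=\tilde{\mathcal P}\mathcal L\tilde{\mathcal P}$. By (2.5),
$$
\|(\tilde{\mathcal P}-\mathcal P)X\|_s\lesssim\mu^{2\alpha}\|X\|_{s+\alpha}\qquad(0\le\alpha\le2). \tag{6.1}
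$$
Set
$$
K=\mu^{-2},\qquad z(t)=\mu^2\|U(t)\|_2,\qquad G=-\varepsilon AB(Q_K,Q_K),\qquad Y=\tilde{\mathcal P}(U+G).
$$
By (3.1),
$$
\varepsilon\|g_K\|_{1/2}+\|U-U_K\|_{1/2}\lesssim\mu z. \tag{6.2}
$$
The field $G$ has frequencies at most $2K$, and $\partial_tQ=\mathcal Qg$. So (2.2) and (6.2) give
$$
\|G\|_0\lesssim\mu^3M^2,\qquad\|G\|_{1/2}\lesssim\kappa^{-1}\mu^2Mz,\qquad\kappa\|G\|_1+\|\partial_tG\|_{-1}\lesssim\mu Mz. \tag{6.3}
$$
Combining (6.1)–(6.3),
$$
\|Y-W\|_0\lesssim\mu^2M,\qquad\|Y-W_K\|_{1/2}\lesssim\mu z,\qquad\|Y-W\|_1\lesssim z. \tag{6.4}
$$

**Step 2: its energy.** Since $\varepsilon^{-1}AG=\mathcal PB(Q_K,Q_K)$, we have
$$(\partial_t+\mathcal L)(U+G)=-\mathcal PB_1+\mathcal E,$$
where
$$
\begin{aligned}
B_1&=B(U_K,W_K)+B(W_K,Q_K),\\
\mathcal E&=-\mathcal QB(U,U)-\mathcal P\big(B(U,U)-B(U_K,U_K)\big)+\partial_tG-LG .
\end{aligned}
$$
We claim that $\|\tilde{\mathcal P}\mathcal E\|_{-1}\lesssim\mu Mz$. For the first term, use $\tilde{\mathcal P}\mathcal Q=(\tilde{\mathcal P}-\mathcal P)\mathcal Q$ and (6.1) with $\alpha=3/2$. For the second, use (2.2) and (6.2). For the last two, use (6.3).

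Moreover $\|B_1\|_{-1/2}\lesssim M\|W\|_1$, and the skew-symmetry of transport gives $-\langle B_1,W_K\rangle=\langle B(W_K,W_K),Q_K\rangle$. Pairing the equation with $Y$ and using (6.4), we get
$$
\tfrac12\tfrac d{dt}\|Y\|_0^2+\|Y\|_1^2\le\langle B(W_K,W_K),Q_K\rangle+C\mu Mz\big(\|Y\|_1+\|W\|_1\big). \tag{6.5}
$$

**Step 3: the cubic term.** Write $Q_K=(-\partial_2,\partial_1,0,-\partial_3)\psi$. Since $q(W_K)=0$, integration by parts and (2.7) give
$$\langle B(W_K,W_K),Q_K\rangle=-\langle\mathcal N(W_K),\psi\rangle .$$
Put $H=\varepsilon\langle J(W_K,W_K),\psi\rangle$. By (2.1),
$$
H'=-\langle\mathcal N(W_K),\psi\rangle+\varepsilon\big\langle J(\mathcal Pg_K,W_K)+J(W_K,\mathcal Pg_K),\psi\big\rangle+\varepsilon\langle J(W_K,W_K),\partial_t\psi\rangle . \tag{6.6}
$$
The identities $\operatorname{curl}v\cdot\nabla\theta'=\operatorname{div}(\theta'\operatorname{curl}v)=\operatorname{div}(v\times\nabla\theta')$ imply
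$$
|\langle J(X,X'),\psi\rangle|+|\langle J(X',X),\psi\rangle|\lesssim\|X\|_s\|X'\|_1\|\nabla\psi\|_{3/2-s}\qquad(s=\tfrac12,\,1).
$$
We have $\|\nabla\psi\|_1\le M$ and $\|\nabla\partial_t\psi\|_{1/2}\le\|g_K\|_{1/2}$. By (6.2), the last two terms of (6.6) are therefore $O(\mu Mz\|W\|_1)$. The same bilinear bound gives $|H|\lesssim\mu M\|W\|_0^2$. For small $\mu M$, (6.4) then yields
$$|H|\le\tfrac14\|Y\|_0^2+C\mu^4M^2 .$$

Now (6.4)–(6.6) and Young's inequality give
$$
\tfrac d{dt}\big(\tfrac12\|Y\|_0^2-H\big)+\tfrac12\|Y\|_1^2\le Cz^2 .
$$
Integrate in time, use $\int_0^Tz^2\,dt\le\mu^4M^2$, and return to $W$ by (6.4). ∎

*Proof of Theorem 2.* Let $m=\|U_0\|_1>0$ and $M_*=(\sqrt3+C_*\varrho)m$, with $C_*\ge2$. By continuity and (FK), it suffices to rule out $M=M_*$ for $T<T^*$. If $M=M_*$, then (1.4) gives
$$\mu M\le\mu M^2/m\le C_*^2c^{1/4}.$$
The phase $\Phi_\sigma=\sigma_1+\sigma_2+\sigma_3$ is an integer, and there are three kinds of interaction.

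* Those with $\Phi_\sigma\ne0$ contribute $O(\mu M^3)$, by Lemma 6 with $\delta=1$.
* The term $\sigma=0$ vanishes, as observed in [3]. Indeed $\mathcal N(Q)=0$, so with $v_Q$ the velocity of $Q$, (2.7) gives
$$\langle B(Q,Q),Q\rangle_{\dot H^1}=\langle q(B(Q,Q)),q(Q)\rangle=\langle v_Q\cdot\nabla q(Q),q(Q)\rangle=0 .$$
* By Corollary 5 with $X=W$ and Lemma 10, the permutations of $(0,1,-1)$ contribute
$$\lesssim m\big(\|W(0)\|_0+\mu^2M\big)^{1/2}M^{3/2}+\mu M^3\lesssim(m\varrho)^{1/2}M^{3/2}+\mu M^3 .$$

Since $3m^2\le M^2$ and $m\varrho\le M/C_*$, dividing (4.2) by $M^2$ gives
$$1\le\tfrac12+CC_*^{-1/2}+CC_*^2c^{1/4}.$$
This is false if $C_*$ is large and $c$ is then small. ∎

## 7. Proof of Theorem 3

Write $U_0=V_0+Z_0$ with $V_0\in H^1$ and $\|Z_0\|_{1/2}\le\eta/2$. For small $\varepsilon$, Theorem 1 applies to $U_{0,\varepsilon}$ with this same $V_0$. So $U_\varepsilon$ is global and
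$$\|U_\varepsilon\|_{\dot E^{1/2}}\le C_0, \tag{7.1}$$
with $C_0$ independent of $\varepsilon$. We now use Schochet's filtering method [15].

**The averaged system.** The operators
$$S(\tau)=e^{-\tau A}=\mathcal Q+\cos\tau\,\mathcal P-\sin\tau\,A$$
are isometries on the divergence-free fields of every $\dot H^s$. Set
$$
L_\tau=S(-\tau)LS(\tau),\qquad B_\tau(X,X')=S(-\tau)B\big(S(\tau)X,S(\tau)X'\big).
$$
Let $\bar L$ and $\bar B$ be their means over $\tau\in[0,2\pi]$. The function $V_\varepsilon=S(-t/\varepsilon)U_\varepsilon$ solves $\partial_tV_\varepsilon=L_{t/\varepsilon}V_\varepsilon-B_{t/\varepsilon}(V_\varepsilon,V_\varepsilon)$. The averaged system is
$$
\partial_t\bar U=\bar L\bar U-\bar B(\bar U,\bar U),\qquad\bar U(0)=U_0. \tag{7.2}
$$
The symbol of $-\bar L$ is symmetric and lies between $|\xi|^2$ and $\kappa|\xi|^2$, and $\bar B$ satisfies (2.2). So (FK) and (2.4) hold for (7.2).

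We check that (7.2) is the system (1.5)–(1.6) for $\bar Q=\mathcal Q\bar U$ and $\bar W=\mathcal P\bar U$. We have $q\circ S(\tau)=q$, and the mean of $S(\tau)\bar U$ is $\bar Q$. Also
$$\mathcal N(S(\tau)\bar U)=-\partial_\tau J\big(S(\tau)\bar U,S(\tau)\bar U\big)$$
has mean zero. Applying $q$ to (7.2) and using (2.7) gives $\partial_t\bar q+\bar v\cdot\nabla\bar q=q(L\bar Q)$, which is (1.5).

Next apply $\mathcal P$. Terms of degree zero or two in $\bar W$ change sign under $\tau\mapsto\tau+\pi$, so they have mean zero. What remains is the mean of
$$(\cos\tau\,\mathcal P+\sin\tau\,A)\,\mathcal M\,(\cos\tau\,\bar W-\sin\tau\,A\bar W),$$
which is the right side of (1.6).

**Convergence.** Let $T\le\infty$ be such that $\bar U\in\dot E_T^{1/2}$. Let $s\in[0,1]$ be an index for which the data converge in $\dot H^s$. Then $\bar U\in\dot E_T^s$ by (2.4). Define
$$
\mathcal D_\varepsilon d=\partial_td-L_{t/\varepsilon}d+B_{t/\varepsilon}(V_\varepsilon,d)+B_{t/\varepsilon}(d,\bar U).
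$$
Conjugating (2.4) by $S(t/\varepsilon)$ and using (7.1), we get
$$
\|d\|_{\dot E^s_T}\le C_1\big(\|d(0)\|_s+\|\mathcal D_\varepsilon d\|_{L^2_T\dot H^{s-1}}\big), \tag{7.3}
$$
with $C_1$ independent of $\varepsilon$. The difference $d_\varepsilon=V_\varepsilon-\bar U$ satisfies
$$
\mathcal D_\varepsilon d_\varepsilon=(L_{t/\varepsilon}-\bar L)\bar U-(B_{t/\varepsilon}-\bar B)(\bar U,\bar U)=\sum_{1\le|n|\le3}e^{int/\varepsilon}h_n(t).
$$
The $h_n$ do not depend on $\varepsilon$, and they lie in $L^2_T\dot H^{s-1}$ by (2.2).

Fix $\beta>0$. Approximate each $h_n$ within $\beta$ in this norm by a divergence-free $\tilde h_n$ that is smooth and compactly supported in $t\in(0,T)$, with frequencies in a fixed annulus. Put
$$
y_\varepsilon=\sum_{1\le|n|\le3}\frac{\varepsilon}{in}\,e^{int/\varepsilon}\,\tilde h_n .
$$
For fixed $\beta$ we have $y_\varepsilon(0)=0$ and $\|y_\varepsilon\|_{\dot E^s_T}=O(\varepsilon)$. By (2.2) and (7.1),
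$$\mathcal D_\varepsilon y_\varepsilon=\sum_n e^{int/\varepsilon}\tilde h_n+O(\varepsilon)\quad\text{in }L^2_T\dot H^{s-1}.$$
Applying (7.3) to $d_\varepsilon-y_\varepsilon$ gives $\limsup_{\varepsilon\to0}\|d_\varepsilon\|_{\dot E^s_T}\le6C_1\beta$. Since $\beta$ is arbitrary, $d_\varepsilon\to0$ in $\dot E_T^s$.

First take $s=1/2$ and any $T$ smaller than the lifespan of $\bar U$. Then (7.1) gives $\|\bar U\|_{\dot E_T^{1/2}}\le C_0$. By (FK), $\bar U$ is global and belongs to $\dot E^{1/2}$. We may therefore take $T=\infty$ in the argument above. Since
$$S(t/\varepsilon)\,d_\varepsilon=U_\varepsilon-\bar Q-e^{-tA/\varepsilon}\bar W,$$
the theorem follows. ∎

## References

1. A. Babin, A. Mahalov, B. Nicolaenko, Fast singular oscillating limits and global regularity for the 3D primitive equations of geophysics, *M2AN* 34 (2000), 201–222.
2. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
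3. F. Charve, Global well-posedness and asymptotics for a penalized Boussinesq-type system without dispersion, *Commun. Math. Sci.* 16 (2018).
4. F. Charve, Sharper dispersive estimates and asymptotics for a Boussinesq-type system with larger ill-prepared initial data, *Asymptot. Anal.* 131 (2023), 443–470. See also, by the same author, *Comm. PDE* 29 (2004), 1919–1940; arXiv:1902.10609; and *Tunis. J. Math.* 5 (2023), 171–213.
5. F. Charve, New asymptotics for strong solutions of the strongly stratified Boussinesq system without rotation and for large ill-prepared initial data, *Comm. PDE* 49 (2024), 735–779; arXiv:2402.11967.
6. J.-Y. Chemin, À propos d'un problème de pénalisation de type antisymétrique, *J. Math. Pures Appl.* 76 (1997).
7. J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, *Mathematical Geophysics*, Oxford University Press, 2006.
8. P. Embid, A. Majda, Averaging over fast gravity waves for geophysical flows with arbitrary potential vorticity, *Comm. PDE* 21 (1996).
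9. H. Ertel, Ein neuer hydrodynamischer Wirbelsatz, *Meteorol. Z.* 59 (1942).
10. I. Gallagher, Applications of Schochet's methods to parabolic equations, *J. Math. Pures Appl.* 77 (1998).
11. I. Gallagher, D. Iftimie, F. Planchon, Asymptotics and stability for global solutions to the Navier–Stokes equations, *Ann. Inst. Fourier* 53 (2003).
12. T. Iwabuchi, A. Mahalov, R. Takada, Global solutions for the incompressible rotating stably stratified fluids, *Math. Nachr.* 290 (2017).
13. M. J. Jo, J. Kim, J. Lee, Non-convergence of the rotating stratified flows toward the quasi-geostrophic dynamics, arXiv:2209.02634.
14. S. Lee, R. Takada, Dispersive estimates for the stably stratified Boussinesq equations, *Indiana Univ. Math. J.* 66 (2017), 2037–2070.
15. S. Schochet, Fast singular limits of hyperbolic PDEs, *J. Differential Equations* 114 (1994).
16. J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* 38 (1985).
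17. L. M. Smith, F. Waleffe, Generation of slow large scales in forced rotating stratified turbulence, *J. Fluid Mech.* 451 (2002).
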